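# A short proof of the Wiener Tauberian theorem for rank one semisimple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, at full strength, of the Wiener Tauberian theorem of Pusti and Samanta for $L^1(G/\!/K)$. One application of the Cauchy–Schwarz inequality moves the problem to the real line. We then solve it there with Gelfand's spectral radius formula, the mean value inequality and the maximum principle. The proof needs no hypergeometric functions, no estimate for the $c$-function, no log-log theorem and no distortion theorem.

## 1. Introduction

Let $G$ be a connected noncompact semisimple Lie group of real rank one with finite centre, and let $K$ be a maximal compact subgroup. The integrable $K$-biinvariant functions form a commutative Banach algebra $L^1(G/\!/K)$. The spherical transform $\hat f$ of such a function is even, and is defined on the strip
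$$S=\{z\in\mathbb C:|\operatorname{Im}z|\le\rho\},$$
where $\rho>0$ is the half sum of the positive roots. For a bounded function $F$ on $S$ put
$$\delta(F)=-\limsup_{x\to+\infty}e^{-\pi x/(2\rho)}\log|F(x)|\in[0,\infty].$$
This number does not change when $F$ is multiplied by a nonzero constant.

**Theorem 1** (Pusti–Samanta [PS1, Theorem 1.2]). *Let $(f_j)_{j\in\Lambda}$ be a family in $L^1(G/\!/K)$. Suppose that the $\hat f_j$ have no common zero in $S$ and that $\inf_j\delta(\hat f_j)=0$. Then the ideal generated by the $f_j$ is dense in $L^1(G/\!/K)$.*

### Previous work

Ehrenpreis and Mautner [EM] showed that nonvanishing alone is not sufficient. They proved a version for $\mathrm{SL}(2,\mathbb R)$ under additional regularity assumptions. Ben Natan, Benyamini, Hedenmalm and Weit [BBHW] proved Theorem 1 for $\mathrm{SL}(2,\mathbb R)$, and Pusti and Samanta adapted their argument to all rank one groups. The extensions in [PS2] and [R] follow the same plan, and I know of no simpler proof in the literature. That plan has two laborious parts.

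1. One builds the resolvent kernels of the Laplacian from hypergeometric functions. One then estimates them and the associated division operators in $L^1$, uniformly in the spectral parameter, and shows that the kernels span a dense subspace.
2. One shows that an entire function, the resolvent transform, vanishes. For this [PS1] quotes a theorem from [Da], based on the method of [Hed]. Its proof uses the log-log theorem and the Ahlfors distortion theorem.

### What is new

The contribution of this paper is a proof that removes both parts.

The first part is replaced by Lemma 3, which reduces Theorem 1 to a statement on the line with no loss in the width of the strip. Let $B$ be the convolution algebra of measurable functions $g$ on $\mathbb R$ with
$$\|g\|=\int_{\mathbb R}|g(t)|e^{\rho|t|}\,dt<\infty,$$
and write $\tilde g(z)=\int_{\mathbb R} g(t)e^{-izt}\,dt$ for $z\in S$.

**Theorem 2.** *Let $J$ be a closed ideal of $B$ containing a family $(g_j)$. Suppose that the $\tilde g_j$ are even, have no common zero in $S$, and satisfy $\inf_j\delta(\tilde g_j)=0$. Then $J=B$.*

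The statement of Theorem 2 goes back to Nyman [N] and Korenblum [K]. It contains the function-theoretic difficulty, so we prove it in full in Section 4. There the second part above is replaced by two averages. An average over discs takes the place of the log-log theorem, and an average over horizontal segments takes the place of the distortion theorem.

As a by-product, Section 5 identifies the closed ideals of $L^1(G/\!/K)$ with those of the even part of $B$.

Several ingredients are borrowed. Obtaining $L^1$ bounds from finite propagation speed and $L^2$ bounds is a technique of Cheeger, Gromov and Taylor [CGT], [T]. Anker [A] used it in Paley–Wiener form on symmetric spaces. Step 1 of Section 4 is the classical resolvent transform of Carleman, Gelfand and Domar [Do], also used in [BBHW] and [PS1]. Smoothing by the Fejér kernel is familiar from the Wiener–Ikehara theorem, and Step 4 is a standard Phragmén–Lindelöf argument.

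## 2. Standard facts

We use the normalizations of [PS1]. Write $G=KAN$, with positive roots $\alpha$ and possibly $2\alpha$, of multiplicities $m_1$ and $m_2$. Let $a_t=\exp(tH_0)$, where $\alpha(H_0)=1$, so that $\rho=(m_1+2m_2)/2$. With $H(ka_tn)=t$, set
$$\phi_z(x)=\int_Ke^{-(iz+\rho)H(xk)}\,dk,\qquad \hat f(z)=\int_Gf(x)\phi_z(x)\,dx .$$
One has $\phi_z(x)=\phi_{-z}(x)=\phi_z(x^{-1})$ and $\phi_{\pm i\rho}=1$. The spherical transform is injective on $L^1(G/\!/K)$ and takes convolutions to products. The space $C_c^\infty(G/\!/K)$ is dense in $L^1(G/\!/K)$.

We need four further textbook facts; see [Hel, Ch. I, §5 and Ch. IV, §7].

**(a) Volume growth.** In polar coordinates, Haar measure has radial density $(2\sinh t)^{m_1}(2\sinh2t)^{m_2}\le e^{2\rho t}$. Hence the ball $G_r=K\{a_t:0\le t\le r\}K$ has measure at most $e^{2\rho r}/(2\rho)$.

**(b) Plancherel theorem.** There is a positive measure $\nu$ on $\mathbb R$ such that $\|h\|_2^2=\int|\hat h|^2\,d\nu$ for $h\in C_c^\infty(G/\!/K)$. The form of $\nu$ will play no role.

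**(c) Paley–Wiener theorem.** The spherical transform maps the functions in $C_c^\infty(G/\!/K)$ supported in $G_r$ bijectively onto the even entire functions $F$ such that
$$\sup_{z\in\mathbb C}\,(1+|z|)^Le^{-r|\operatorname{Im}z|}|F(z)|<\infty\quad\text{for every }L\ge0.$$

**(d) Abel transform.** For $f\in L^1(G/\!/K)$, the function $\mathcal Af(t)=e^{\rho t}\int_Nf(a_tn)\,dn$ satisfies
$$\|\mathcal Af\|\le2\|f\|_1,\qquad \widetilde{\mathcal Af}=\hat f\ \text{ on }S.$$

To see (d), use the right $K$-invariance of $f$ and the Iwasawa formula $dx=e^{2\rho t}\,dk\,dt\,dn$, which fixes the normalization of $dn$:
$$\hat f(z)=\int_Gf(x)e^{-(iz+\rho)H(x)}\,dx=\int_{\mathbb R}\mathcal Af(t)e^{-izt}\,dt.$$
Applied first to $|f|$ and $z=\pm i\rho$, where all integrands are nonnegative, this gives $\int\mathcal A|f|(t)e^{\pm\rho t}\,dt=\|f\|_1$. The norm bound follows, and so does absolute convergence for all $z\in S$.

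## 3. Theorem 2 implies Theorem 1

**Lemma 3.** *Let $h\in C_c^\infty(G/\!/K)$. There is a continuous map $t\mapsto h_t$ from $\mathbb R$ to $L^1(G/\!/K)$ such that*
$$\hat h_t(z)=\hat h(z)\cos tz,\qquad \|h_t\|_1\le C_he^{\rho|t|}.$$

*Proof.* Let $h$ be supported in $G_r$. By (c), $\hat h(z)\cos tz$ is the transform of a function $h_t\in C_c^\infty(G/\!/K)$ supported in $G_{r+|t|}$. By (b), $\|h_t\|_2\le\|h\|_2$. The Cauchy–Schwarz inequality and (a) give
$$\|h_t\|_1\le(2\rho)^{-1/2}e^{\rho(r+|t|)}\|h\|_2 .$$
By (b) and dominated convergence, $t\mapsto h_t$ is continuous in $L^2$. For bounded $t$ the supports lie in a fixed ball, so it is also continuous in $L^1$. ∎

Consequently
$$T_hg=\int_{\mathbb R}g(t)h_t\,dt$$
defines a bounded operator $T_h:B\to L^1(G/\!/K)$, with
$$\widehat{T_hg}(z)=\tfrac12\,\hat h(z)\big(\tilde g(z)+\tilde g(-z)\big).$$
Let $f\in L^1(G/\!/K)$ and $g\in B$. Since $\hat f$ is even, comparing transforms gives
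$$T_h(\mathcal Af)=f*h,\qquad T_h(\mathcal Af*g)=f*T_hg.\tag{1}$$

*Proof of Theorem 1.* Let $I$ be the closed ideal generated by the $f_j$, and fix $h\in C_c^\infty(G/\!/K)$. By (d) and Theorem 2, the functions $\mathcal Af_j$ and $\mathcal Af_j*g$, with $j\in\Lambda$ and $g\in B$, span a dense subspace of $B$. By (1), $T_h$ maps all of them into $I$. Hence $T_hB\subset I$, and
$$h=h_0=\lim_{n\to\infty}T_h\big(n\mathbf 1_{[0,1/n]}\big)\in I.$$
Such functions $h$ are dense, so $I=L^1(G/\!/K)$. ∎

## 4. Proof of Theorem 2

Replacing each function $g(t)$ by $\sigma g(\sigma t)$, with $\sigma=\pi/(2\rho)$, we may assume that $\rho=\pi/2$. Let
$$d(z)=\big||\operatorname{Im}z|-\rho\big|$$
be the distance from $z$ to $\partial S$.

Suppose that $J\ne B$. By the Hahn–Banach theorem there is a nonzero functional
$$\ell(g)=\int_{\mathbb R}g(t)u(t)\,dt,\qquad |u(t)|\le e^{\rho|t|},$$
that vanishes on $J$. We also regard $\ell$ as a functional on $B/J$. We shall reach a contradiction by showing that $u=0$ almost everywhere.

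### Step 1. The Laplace transform of $u$ extends to an entire function

We construct an entire function $R$ such that
$$R(\lambda)=i\int_0^{\pm\infty}u(t)e^{i\lambda t}\,dt\quad\text{and}\quad|R(\lambda)|\le\frac1{d(\lambda)}\qquad(\pm\operatorname{Im}\lambda>\rho),\tag{2}$$
$$|\tilde g(\lambda)R(\lambda)|\le\frac{\|g\|}{d(\lambda)}\qquad(|\operatorname{Im}\lambda|<\rho,\ g\in J).\tag{3}$$
Integrals are oriented, so that $\int_0^{-\infty}=-\int_{-\infty}^0$.

First recall that every character $\chi$ of $B$ has the form $g\mapsto\tilde g(z)$ with $z\in S$. Indeed, choose $w\in B$ with $\chi(w)=1$. The function $\gamma(t)=\chi(w(\cdot-t))$ is continuous, is $O(e^{\rho|t|})$, and satisfies $\gamma(0)=1$ and $\gamma(s+t)=\gamma(s)\gamma(t)$. Thus $\gamma(t)=e^{-izt}$ for some $z\in S$, and $\chi(g)=\chi(g*w)=\int g\gamma=\tilde g(z)$.

Since the $\tilde g_j$ have no common zero, $B/J$ has no characters. By the spectral radius formula, $\|b^n\|^{1/n}\to0$ for every $b\in B/J$.

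For $\pm\operatorname{Im}\lambda>\rho$, let $e_\lambda(t)=\pm ie^{i\lambda t}\mathbf 1_{\{\pm t>0\}}$. Then
$$\|e_\lambda\|=\frac1{d(\lambda)},\qquad\tilde e_\lambda(z)=\frac1{z-\lambda}.$$
Put $\mu=2i\rho$, let $b=[e_\mu]$ be the class of $e_\mu$ in $B/J$, and define the entire function
$$R(\lambda)=\sum_{n\ge0}(\lambda-\mu)^n\,\ell(b^{n+1}).$$
For $q\in B$, $g\in J$ and $c,\lambda\in\mathbb C$, we claim that
$$(z-\lambda)\tilde q(z)=c-\tilde g(z)\ \text{ for all }z\in\mathbb R\quad\Longrightarrow\quad\ell(q)=cR(\lambda).\tag{4}$$
Dividing the identity by $z-\mu$ shows that $q-(\lambda-\mu)e_\mu*q=ce_\mu-e_\mu*g$. Thus $[q]=cb+(\lambda-\mu)b[q]$. Iterating this and using $\|b^n\|^{1/n}\to0$, we get $[q]=c\sum_{n\ge0}(\lambda-\mu)^nb^{n+1}$, which proves (4).

Taking $q=e_\lambda$, $c=1$ and $g=0$ in (4) gives (2).

For (3), let $g\in J$ and $\eta=|\operatorname{Im}\lambda|<\rho$, and take
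$$q(t)=i\int_t^{\pm\infty}g(s)e^{i\lambda(t-s)}\,ds\qquad(\pm t>0).$$
By Fubini's theorem,
$$\|q\|\le\int_{\mathbb R}|g(s)|\int_0^{|s|}e^{\eta(|s|-t)+\rho t}\,dt\,ds\le\frac{\|g\|}{\rho-\eta},$$
$$(z-\lambda)\tilde q(z)=\int_{\mathbb R}g(s)e^{-i\lambda s}\int_0^si(z-\lambda)e^{i(\lambda-z)t}\,dt\,ds=\tilde g(\lambda)-\tilde g(z).$$
Now (4) with $c=\tilde g(\lambda)$ gives (3).

### Step 2. One value of a transform controls $R$ on a whole vertical strip

Let $F=\tilde g$, where $g\in J$ and $\|g\|\le1$. Let $x\in\mathbb R$ with $F(x)\ne0$. We claim that
$$\log|R(z)|\le6+25\log\frac1{|F(x)|}\qquad\text{whenever }|\operatorname{Re}z-x|\le1.\tag{5}$$

Put $v=\log(1/|F|)$ in the open strip $S^\circ$, and $v=0$ elsewhere. Then $v\ge0$, and $v$ is superharmonic in $S^\circ$. By (2) and (3),
$$\log|R|\le\log^+(1/d)+v\quad\text{almost everywhere in }\mathbb C.$$
The unit disc centred at $z$ lies in $Q=\{\zeta:|\operatorname{Re}\zeta-x|\le2\}$. The area mean value inequality for the subharmonic function $\log|R|$ therefore gives
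$$\pi\log|R(z)|\le\iint_Q\log^+(1/d)+\iint_Qv=16+\iint_Qv .$$
Here we used that $Q$ has width $4$ and that $\int_{\mathbb R}\log^+(1/d(iy))\,dy=4$.

The function $\psi(\zeta)=\tanh\frac{\zeta-x}2$ maps $S^\circ$ conformally onto the unit disc $\mathbb D$, with $\psi(x)=0$. On $Q\cap S^\circ$ we have
$$|\psi'(\zeta)|=\frac1{|1+\cosh(\zeta-x)|}\ge\frac1{1+\cosh2}>\frac15 .$$
The area mean value inequality for the nonnegative superharmonic function $v\circ\psi^{-1}$ now gives
$$\iint_Qv\le25\iint_{S^\circ}v\,|\psi'|^2=25\iint_{\mathbb D}v\circ\psi^{-1}\le25\pi\,v(x).$$
Since $16/\pi<6$, this proves (5).

Now use the hypothesis $\inf_j\delta(\tilde g_j)=0$. For each $n\ge1$ it provides a function $F=\tilde g_j/\|g_j\|$ and a point $x_n\ge n$ with $\log(1/|F(x_n)|)\le e^{x_n}/n$. As $F$ is even, we can apply (5) at both $x_n$ and $-x_n$. Setting $M_n=6+25e^{x_n}/n$, we obtain
$$|R(z)|\le e^{M_n}\ \text{ for }|\operatorname{Re}z\mp x_n|\le1,\qquad\text{and}\qquad M_ne^{-x_n}\to0.\tag{6}$$

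### Step 3. A horizontal average removes the factor $1/d$

Define the entire function
$$E(z)=\int_{-1}^1(1-|s|)\,R(z+s)\,ds.$$
By (2) and Fubini's theorem, for $\pm\operatorname{Im}z>\rho$,
$$E(z)=i\int_0^{\pm\infty}u(t)\kappa(t)e^{izt}\,dt,\qquad\kappa(t)=\Big(\frac{\sin(t/2)}{t/2}\Big)^2.\tag{7}$$
In this integral $|u(t)e^{izt}|\le1$, and $\int_0^\infty\kappa=\pi$. Using continuity on $\partial S$ for the first bound, and (6) for the second, we get
$$|E(z)|\le\pi\ \text{ if }|\operatorname{Im}z|\ge\pi/2,\qquad|E(z)|\le e^{M_n}\ \text{ if }\operatorname{Re}z=\pm x_n.\tag{8}$$

### Step 4. The maximum principle

On $S^\circ$ put
$$p_n(z)=\frac1{\cosh(z-x_n)}+\frac1{\cosh(z+x_n)}.$$
Both terms are holomorphic and have positive real part, because $\operatorname{Re}\cosh(s+iy)=\cosh s\cos y>0$ for $|y|<\pi/2$. At $z=\pm x_n+iy$, one of the two terms equals $1/\cos y\ge1$.

Consider $Ee^{-M_np_n}$ on the open rectangle $|\operatorname{Re}z|<x_n$, $|\operatorname{Im}z|<\pi/2$. Its modulus is at most $|E|$. So, by (8), its upper limit in modulus is at most $\pi$ at every point of the horizontal sides, corners included. On the rest of the vertical sides $\operatorname{Re}p_n\ge1$, so by (8) its modulus is at most $1$. The maximum principle gives
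$$|E(z)|\le\pi\exp\big(M_n|p_n(z)|\big)$$
throughout the rectangle.

For fixed $z\in S^\circ$ we have $p_n(z)=O(e^{-x_n})$, so $M_n|p_n(z)|\to0$ by (6). Thus $|E|\le\pi$ on $S^\circ$, and by (8) on all of $\mathbb C$. By Liouville's theorem $E$ is constant. By (7), $E(iy)\to0$ as $y\to+\infty$, so $E=0$.

On the lines $\operatorname{Im}z=\pm2\rho$, formula (7) now says that the two integrable functions
$$u(t)\kappa(t)e^{-2\rho|t|}\mathbf 1_{\{\pm t>0\}}$$
have zero Fourier transform. Since $\kappa$ has only countably many zeros, $u=0$ almost everywhere. This contradiction proves Theorem 2, and completes the proof of Theorem 1. ∎

## 5. A by-product

This section is not needed for Theorem 1. It shows that the reduction of Section 3 applies to every closed ideal. Let $B_e$ be the subalgebra of even functions in $B$.

**Proposition 4.** *The map $I\mapsto\overline{\mathcal AI}$ is a bijection from the closed ideals of $L^1(G/\!/K)$ onto the closed ideals of $B_e$. Its inverse is $J\mapsto\mathcal A^{-1}J$.*

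*Proof.* By (d), $\mathcal A$ is a continuous homomorphism into $B_e$. By (c) and the classical Paley–Wiener theorem, it maps $C_c^\infty(G/\!/K)$ onto the even functions in $C_c^\infty(\mathbb R)$. Its range is therefore dense, and both maps in the statement take closed ideals to closed ideals.

Suppose that $\mathcal Af\in\overline{\mathcal AI}$. By (1), $f*h=T_h\mathcal Af\in\overline{I*h}\subset I$ for every $h\in C_c^\infty(G/\!/K)$. Letting $h$ run through an approximate identity gives $f\in I$. Hence $\mathcal A^{-1}(\overline{\mathcal AI})=I$.

Suppose that $g\in J$. Comparing transforms gives $\mathcal AT_hg=g*\mathcal Ah\in J$, so $g*\mathcal Ah\in\mathcal A(\mathcal A^{-1}J)$. Letting $\mathcal Ah$ run through an approximate identity gives $g\in\overline{\mathcal A(\mathcal A^{-1}J)}$. Hence $\overline{\mathcal A(\mathcal A^{-1}J)}=J$. ∎
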